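# Exact nucleation rates and realizable decay pathways in the generalized Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the low-temperature nucleation rates, prefactors included, of the generalized Potts model with any number of phases. The result holds for generic weak fields and any ferromagnetic couplings under which the nucleating phases are not wetted by others. It gives the probabilistic Ostwald rule in closed form, and shows that a species which never nucleates can bias the competition between two identical droplets. We use it to prove that every acyclic Markov chain on $q$ states, with arbitrary rates, is reproduced by droplet nucleation in a $q$-state model. Finally, we allow loops and show that a Markov chain is a scaling limit of the model if and only if it satisfies Kolmogorov's cycle condition.

---

A metastable material can often decay into several different phases, and the one that appears need not be the most stable. The Ostwald rule, in its usual modern form, selects the phase with the lowest nucleation barrier, although exceptions are known in simulations [1]. To study this competition, Sanders, Larralde and Leyvraz (SLL) introduced a Potts model with a separate field for each species and a separate coupling for each pair [2]. They proposed that it can follow any loop-free graph of transitions. Their simulations showed that the outcome is random when the competing phases are almost equally stable, and that it depends on which further phases are present. They had no analytical expression for the rates.

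Rigorous results cover special cases. The critical droplet and the prefactor are known for the Ising model [3,4], and transitions among three phases have been analyzed in the Blume–Capel model [5,6]. For $q$ species, the Potts model with uniform couplings has been treated in zero field [7,8] and with a field on one species [9]. The case of fields on all species was posed as an open question in Ref. [10]. The closest results are those of Ahn [11], for three species with distinct fields and uniform couplings, and of Bet, Gallo and Kim [12], for three species with unequal couplings and two symmetric metastable phases. Both leave general $q$ open, and Ref. [12] anticipates that very general landscapes can be constructed. The obstacle is the number of ways in which species can mix in a droplet.

Here we control all mixed droplets with a single inequality. We first state which kinetic schemes the model can reproduce. We then give the nucleation rates and their consequences for the Ostwald rule, and finally derive these results.

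***Model details:-*** Each site $i$ of an $L\times L$ torus, with $N=L^2$, carries a species $\sigma_i\in\{1,\dots,q\}$. In terms of the couplings $J$ of SLL, define the *tensions* $s_{uv}=1-J_{uv}$. Thus $s_{uu}=0$, and we assume $s_{uv}=s_{vu}>0$ for $u\ne v$. Up to a constant, the energy is

$$H(\sigma)=\sum_{\langle i,j\rangle}s_{\sigma_i\sigma_j}-\sum_i h_{\sigma_i}.$$

We use Metropolis dynamics in continuous time: each change of one spin, or *move*, has rate $\min\{1,e^{-\beta\Delta H}\}$. The configuration with all spins equal to $a$ is written $\mathbf a$.

We let $\beta\to\infty$ at fixed $L$, and then take $L$ large. "With high probability" refers to the first limit. Tensions and fields may carry corrections of order $1/\beta$. These change Boltzmann weights by bounded factors, so all comparisons of energies refer to the limiting parameters.

Let $Q$ be the rate matrix of a Markov chain on $\{1,\dots,q\}$. Our first result proves that any loop-free graph can be obtained, and that the rate along every arrow can be prescribed as well.

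**Theorem 1.** *Suppose the transition graph of $Q$ has no directed loops. There are tensions, fields and constants $\Gamma_0$ and $A$, all independent of $L$, such that with $t_0=e^{\beta\Gamma_0}/N$,*

$$\limsup_{\beta\to\infty}\left|\mathbb P_{\mathbf a}\{\sigma(tt_0)=\mathbf b\}-(e^{tQ})_{ab}\right|\le Ae^{-L/A}$$

*for all $a,b$, all $t>0$ and all large $L$. Each transition proceeds through a critical droplet whose size is independent of $L$.*

Loops are also possible. Call $Q$ *realizable* if, along some sequence of $q$-state models and time units $t_0$, we have $\mathbb P_{\mathbf a}\{\sigma(tt_0)=\mathbf b\}\to(e^{tQ})_{ab}$ for all $a,b$ and $t>0$. The size, temperature, tensions and fields may all vary along the sequence.

**Theorem 2.** *$Q$ is realizable if and only if, for every cycle of distinct states $a_1,\dots,a_n$,*

$$Q_{a_1a_2}Q_{a_2a_3}\cdots Q_{a_na_1}=Q_{a_2a_1}Q_{a_3a_2}\cdots Q_{a_1a_n}.\tag{1}$$

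Zero rates are allowed in (1), so one-way and two-way transitions may be mixed. The construction for Theorem 2 uses interfaces that span the system, in place of finite droplets.

***Competitive nucleation:-*** For $d,\delta>0$, put $\ell=\lceil 2d/\delta\rceil$ and

$$\Gamma(d,\delta)=4d\ell-\delta(\ell^2-\ell+1).$$

This is the energy of the Ising *critical droplet* [3], an $\ell\times(\ell-1)$ rectangle with one extra spin, the *protuberance*, on a long side. The function $\Gamma$ is continuous and strictly increasing in $d$. Completing the square gives

$$4d^2/\delta+2d-\delta\le\Gamma(d,\delta)\le 4d^2/\delta+2d.\tag{2}$$

Fix an initial phase $a$ whose field is not the largest. Choose a metric $d_{uv}\le s_{uv}$ on the species and a number $\eta>0$ such that

$$d_{uv}\ge\eta,\qquad d_{uc}+d_{cv}\ge d_{uv}+\eta$$

for distinct $u,v,c$. If $s$ obeys strict triangle inequalities, one can take $d=s$. Write

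$$D=\max d_{uv},\quad w=\max|h_u-h_v|,\quad d_b=d_{ab},\quad \delta_b=h_b-h_a.$$

For $\delta_b>0$, let $\Gamma_b=\Gamma(d_b,\delta_b)$, with corresponding length $\ell_b$. Let $\Gamma_*$ be the least $\Gamma_b$, and call the species attaining it *leading*. We assume:

* **(A)** The fields are weak: $w\le\eta^4/(10q^2D^3)$.
* **(B)** Each leading $b$ has $d_{ab}=s_{ab}$.
* **(C)** For each leading $b$, the number $2s_{ab}/\delta_b$ is not an integer, and no $c\ne b$ gives equality in place of (3) below.

Let $m_b$ be the number of species $c\neq b$ with

$$3s_{ac}+s_{bc}-h_c<3s_{ab}-h_b.\tag{3}$$

These are the species into which a protuberance can turn while lowering the energy. They always include $c=a$.

**Theorem 3.** *Assume (A)–(C). For leading $b$, define*

$$\lambda_b=8Nm_b\left[\frac1{m_b+1}+\frac{\ell_b-2}{m_b+2}\right]e^{-\beta\Gamma(s_{ab},\delta_b)},\tag{4}$$

*with any $1/\beta$ corrections included in the exponent, and let $\Lambda=\sum_b\lambda_b$. Let $\tau$ be the first time at which a species other than $a$ occupies more than half the lattice, and let $X$ be that species. There is a constant $A$ such that, for all large $L$ and all $t\ge0$,*

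$$\limsup_{\beta\to\infty}\left|\mathbb P_{\mathbf a}\{X=b,\ \Lambda\tau>t\}-\frac{\lambda_b}{\Lambda}e^{-t}\right|\le Ae^{-L/A}.$$

For $m_b=1$, Eq. (4) has the Ising prefactor $\frac43N(2\ell_b-1)$ [4].

Conditions (A) and (B) hold in weak fields whenever there is no wetting. To see this, let $s^*$ be the shortest-path metric generated by $s$. Suppose that for each $b$ maximizing $\delta_b/(s^*_{ab})^2$, the direct step is the unique shortest path from $a$ to $b$. For $u\ne v$ take $d_{uv}=\eta+(s-\eta)^*_{uv}$, where $\eta$ is subtracted off the diagonal. For small $\eta$, the species maximizing $\delta_b/d_b^2$ are among these $b$ and have $d_{ab}=s_{ab}$. By (2), conditions (A) and (B) then hold once all fields are multiplied by a small enough factor. This covers the couplings simulated by SLL, though not their field strengths.

Consider first their competition $1\to2,3$, with $s_{12}=s_{13}\le s_{23}$ and $\Delta h=h_3-h_2$ of order $1/\beta$. Here $m_2=m_3=1$, so phase 2 wins with asymptotic probability

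$$p_2=\frac{1}{1+\exp[\beta\,\Delta h\,(\ell^2-\ell+1)]}.$$

The Ostwald rule is therefore probabilistic in a window whose width is the temperature divided by the number of spins in the critical droplet.

SLL also found that adding a path $3\to4$ favors phase 3, and attributed this to entropy. For their couplings we still have $m_2=m_3=1$, so in weak fields this bias disappears as $\beta\to\infty$. A different bias survives. Take $h_2=h_3>h_1>h_4$ and

$$s_{12}=s_{13}=s_{23}=1,\quad s_{14}=\tfrac23,\quad s_{24}=\tfrac65,\quad s_{34}=\tfrac45 .$$

Species 4 cannot nucleate, and the critical droplets of phases 2 and 3 have the same shape and energy. Nevertheless $m_2=1$ and $m_3=2$, which gives

$$p_2=\frac{2\ell-1}{5\ell-3}.$$

This tends to $2/5$ for large droplets. Species 4 acts as a catalyst, by offering a second way to create the protuberance.

***Mixed droplets:-*** We now prove Theorem 3. Normalize $H(\mathbf a)=0$ and define

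$$\kappa_b=\delta_b/d_b^2,\qquad \kappa=\max_{b\ne a}\kappa_b,\qquad V(\sigma)=\Big(\sum_i d_{a\sigma_i}^2\Big)^{1/2}.$$

Given $b\ne a$, let $B$ be the set of sites of species $b$, and $C$ the set of sites of species other than $a$ and $b$. Let $B$ meet $r$ rows and $k$ columns, and put $V_b=d_b\sqrt{|B|}$. Call $b$ *dominant* if it maximizes $V_b$. A *line* is a row or a column.

**Lemma 1.** *Suppose every line contains a spin $a$. If $w\sqrt{|C|}\le\eta$, then*

$$H\ge 2d_b(r+k)-\delta_b|B|+\eta\sqrt{|C|}.\tag{5}$$

*For dominant $b$, with no restriction on $|C|$,*

$$H\ge 4V-\kappa V^2+(\eta/q)\sqrt{|C|}.\tag{6}$$

The proof uses the projection argument of Loomis and Whitney [13]. The idea that strict triangle inequalities expel small amounts of a third phase comes from the theory of immiscible fluids [14].

*Proof.* Replacing $s$ by $d$ can only lower $H$. The bonds along a line then cost at least $2d_b$ if the line meets $B$, and at least $\eta$ more if it meets $C$. A line meeting $C$ but not $B$ costs at least $\eta$. At least $2\sqrt{|C|}$ lines meet $C$, and the fields on $C$ gain at most $w|C|\le\eta\sqrt{|C|}$. This proves (5).

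Next, let $\varphi\ge0$ be a function on sites that vanishes somewhere on every line. Then

$$\sum_{\langle i,j\rangle}|\varphi_i-\varphi_j|\ge2\sum_{\rm rows}\max\varphi+2\sum_{\rm columns}\max\varphi\ge4\|\varphi\|_2,\tag{7}$$

because $\varphi_i^2$ is at most the product of the maxima over its row and its column.

Set $\psi_i=d_{a\sigma_i}$ and $\varphi=\psi-\frac\eta2 1_C$. On every bond,

$$d_{\sigma_i\sigma_j}\ge|\varphi_i-\varphi_j|+\tfrac\eta2|1_C(i)-1_C(j)|.$$

For a bond between $b$ and a third species $c$, this follows from $|d_b-d_c|\le d_{bc}-\eta$. The other cases are equalities or the ordinary triangle inequality. Applying (7) to $\varphi$ and to $1_C$ bounds the bond energy below by $4\|\varphi\|_2+2\eta\sqrt{|C|}$.

Since $b$ is dominant, $\|\psi1_C\|_2\le(1-\frac1{2q})V$. The Cauchy–Schwarz inequality, used twice, gives

$$\|\varphi\|_2\ge\langle\varphi,\psi\rangle/V\ge V-\tfrac\eta2\big(1-\tfrac1{2q}\big)\sqrt{|C|}.$$

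The fields gain at most $\kappa V^2$, and (6) follows. ∎

Call a species $b$ with $\delta_b>0$ *subcritical* if $|B|\le\ell_b(\ell_b-1)$ or $\{r,k\}=\{\ell_b-1,\ell_b+1\}$. In either case $|B|<\ell_b^2$. Let $W_a$ be the set of configurations in which $V\le2/\kappa+4D$ and all such species are subcritical. The *height* of a move is the larger of its two energies, and the height of a path is the largest height of its moves.

**Lemma 2.** *For large $L$, the only minimum of $H$ in $W_a$ is $\mathbf a$. The moves of height at most $\Gamma_*$ that leave $W_a$ are exactly those that create a critical droplet of a leading species $b$, with $C=\emptyset$, by flipping the protuberance site from one of the $m_b$ species in (3). Each starts from a configuration joined to $\mathbf a$ within $W_a$ by a path of height below $\Gamma_*$.*

*Proof.* A move changes $V$ by at most $D$, and at most $(V/\eta)^2$ spins differ from $a$. For large $L$, every line therefore contains a spin $a$, both in $W_a$ and one move away from it. From (A) and (2),

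$$\kappa\le\frac{\eta^2}{10q^2D^3}\le\frac1{40D},\qquad \Gamma_*\le\frac4\kappa+2D.$$

Thus $\kappa V<4$ in $W_a$, and (6) gives the first claim.

If $|V-2/\kappa|\le5D$, then $4V-\kappa V^2\ge4/\kappa-D$. If also $H\le\Gamma_*$, Eq. (6) shows that the dominant species has

$$\sqrt{|C|}\le3qD/\eta.\tag{8}$$

By (A), inequality (5) is then available. Consider now a move of height at most $\Gamma_*$ that leaves $W_a$.

*Suppose it makes $V>2/\kappa+4D$.* For the dominant species $b$ after the move, (8) gives $V-V_b\le D^2|C|/V\le D$. Hence $V_b>2/\kappa+3D$. Since $r+k\ge2\sqrt{|B|}$, Eq. (5) gives $H\ge4V_b-\kappa_bV_b^2$. This exceeds $\Gamma_*$ if $\delta_b\le0$. Otherwise $|B|\le\ell_b^2$, so $\kappa_bV_b\le2+\kappa_bD\le3$, and

$$H\ge(2-\kappa_bD)V_b\ge2V_b-3D>4/\kappa+3D>\Gamma_*.$$

This case is therefore impossible.

*Suppose instead that some $b$ ceases to be subcritical.* Write $\ell=\ell_b$. Before and after the move we have $|B|\ge\ell(\ell-1)$, so

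$$2/\kappa-D\le V_b\le V\le2/\kappa+4D.$$

Hence $V_b^2>V^2/2$, the species $b$ is dominant, and (5) holds at both ends of the move.

If initially $|B|>\ell(\ell-1)$, then $\{r,k\}=\{\ell-1,\ell+1\}$, and the move must change $r+k$. Lowering $r+k$ forces $|B|\le rk\le\ell(\ell-1)$, which is still subcritical. Raising it gives

$$H\ge2d_b(2\ell+1)-\delta_b\ell^2=\Gamma_b+2d_b-\delta_b(\ell-1)>\Gamma_b.$$

So initially $|B|=\ell(\ell-1)$, and a site is added. If $r+k\ge2\ell$ before the move, then $H\ge\Gamma_b+\delta_b$. Hence $r+k\le2\ell-1$, and up to rotation $B$ is the product of $\ell-1$ rows and $\ell$ columns. After the move $r+k\ge2\ell$, so (5) gives $H\ge\Gamma_b$.

Equality must hold. Thus $b$ is leading, $C$ is empty, $r+k=2\ell$, and each line that meets $B$ does so in a single arc. Since $b$ is no longer subcritical, $r=k=\ell$. The old rows show that the columns are consecutive. A column avoiding the new site shows that the old rows are consecutive. The remaining column shows that the new site touches them. The result is a critical droplet. By (C), the move has height $\Gamma_*$ exactly when the previous species at that site satisfies (3).

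Conversely, these moves start in $W_a$. Indeed, $4/\kappa_b\le\Gamma_*$ gives $V\le d_b\ell+D\le2/\kappa+3D$. To reach their starting points from $\mathbf a$, grow the $\ell\times(\ell-1)$ rectangle through squares and almost-squares, and then flip the extra site if necessary. Adding a row of length $j\le\ell-1$ raises the energy by $2s_{ab}-\delta_bj>0$, and the peak on the way is $2s_{ab}-\delta_b$ above its start. All peaks thus lie below $\Gamma_*$. ∎

***Nucleation and growth:-*** We use the standard electrical description of reversible dynamics [15]. Put $\mu=e^{-\beta H}$, and give the move $\sigma\to\zeta$ the conductance $g(\sigma,\zeta)=\min\{\mu(\sigma),\mu(\zeta)\}$. Start at $\xi$ in a set $W$. Let $\rho$ be the effective resistance from $\xi$ to the complement of $W$, and let $z(\sigma)$ be the probability of reaching $\xi$ from $\sigma$ before leaving $W$. Reversibility of the Green function gives

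$$\mathbb E_\xi[\text{time at }\sigma\text{ before exit}]=\rho z(\sigma)\mu(\sigma),\qquad \mathbb P_\xi\{\text{exit by }\sigma\to\zeta\}=\rho z(\sigma)g(\sigma,\zeta).\tag{9}$$

The time spent at $\xi$ is exponentially distributed and independent of the exit move. Two consequences follow.

**(i)** If some path from $\xi$ leaves $W$ at height $\Phi$, then $\rho=O(e^{\beta\Phi})$. Exit by a move higher than $\Phi$ then has vanishing probability, and the mean exit time is $O(e^{\beta(\Phi-\min_WH)})$.

**(ii)** Suppose that $\xi$ is the only minimum in $W$, and that each lowest exit move starts from a configuration joined to $\xi$ within $W$ at a smaller height. Then (i), applied to $W\setminus\{\xi\}$, gives $z\to1$ at these configurations. By (9), the lowest exit moves act asymptotically as independent exponential clocks with rates $g(\sigma,\zeta)/\mu(\xi)$.

By Lemma 2 and (ii), each critical droplet of a leading species $b$ is created at rate $m_be^{-\beta\Gamma(s_{ab},\delta_b)}$. From now on write $s,\delta,\ell,m$ for the quantities belonging to $b$.

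Consider a rectangle with a protuberance. It has $m$ downhill moves that remove the protuberance. It also has $\nu$ downhill moves that extend it, with $\nu=1$ at the end of a side and $\nu=2$ elsewhere. Each of these has rate one.

All other moves are strictly uphill. For exchanges of $a$ and $b$, this follows by counting neighbors. For a third species at any other site, it follows from (5), which is an equality before the move. For the same reasons, once the new row has two spins, only moves extending it are downhill, and it is completed with high probability. The attempt thus succeeds with limiting probability $\nu/(m+\nu)$. After a failure, (i) returns the system to $\mathbf a$ in a time $o(1/\Lambda)$.

There are $2N$ rectangles, each with two long sides. Successful attempts therefore occur at rate

$$4Nm\left[\frac{2}{m+1}+\frac{2(\ell-2)}{m+2}\right]e^{-\beta\Gamma(s,\delta)}=\lambda_b.$$

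It remains to show that the resulting $\ell\times\ell$ square grows quickly and keeps its species. Fix $0<\varepsilon\le1/10$ and $n_0=\lceil4D^2/\eta^2\rceil$. Let $R$ be a rectangle of $b$ in $a$, with sides between $\ell$ and $(1-\varepsilon)L$. Define

$$W_R=\{B\subset R,\ \ |R\setminus B|\le\ell-2,\ \ |C|<n_0\}.$$

In $W_R$ and one move away from it, $B$ meets every row and column of $R$. For large $L$, Eq. (5) applies there and gives

$$H-H(R)\ge\delta|R\setminus B|+\eta\sqrt{|C|}+(2s-\delta)1_{\{B\not\subset R\}}.$$

Now $\delta(\ell-1)>2s-\delta$ by (C), and $\eta\sqrt{n_0}\ge2D>2s-\delta$. So $R$ is the only minimum in $W_R$, and the lowest exits again create a protuberance from one of the $m$ species in (3).

By (ii) and the preceding count, a new row is added in a time of order $e^{\beta(2s-\delta)}=o(1/\Lambda)$. It is added along a side of length $j$ with limiting probability proportional to

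$$\frac1{m+1}+\frac{j-2}{m+2}.$$

This increases with $j$, and a row added along a longer side reduces the difference between the sides. The absolute difference is therefore dominated by the absolute value of a simple random walk.

Stop when the longer side reaches $\lfloor(1-\varepsilon)L\rfloor$, which takes at most $2L$ steps. By the maximal Hoeffding inequality, except with limiting probability $2e^{-\varepsilon^2L/4}$,

$$\text{both sides are then at least }(1-2\varepsilon)L-1.\tag{10}$$

Species $b$ now occupies more than half the lattice, and no other new species has done so earlier. This proves Theorem 3. ∎

***Prescribed pathways:-*** To prove Theorem 1, we make the barriers along all the desired arrows equal. By (2), this requires tensions proportional to the square roots of the field differences. Such tensions automatically obey strict triangle inequalities.

Label the states so that $Q_{ab}>0$ implies $a<b$. Set $h_a=\theta\,9^a$ and take $\Gamma_0\in[4/\theta,4/\theta+1]$. For $a<b$, define $s_{ab}$ by

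$$\Gamma(s_{ab},h_b-h_a)=\begin{cases}\Gamma_0,&Q_{ab}>0,\\ \Gamma_0+1,&Q_{ab}=0.\end{cases}$$

As $\theta\to0$, Eq. (2) gives $s_{ab}\to|9^b-9^a|^{1/2}$, which satisfies strict triangle inequalities. So (A) and (B) hold with $d=s$ for small $\theta$.

In the same limit, the right side of (3) lies between $\sqrt8\cdot3^b$ and $3\cdot3^b$. The left side is at most $2\cdot3^b$ for $c<b$, and at least $4\sqrt8\cdot3^b$ for $c>b$. Hence there are no ties. Avoiding finitely many values of $\Gamma_0$ gives the rest of (C).

Adding $y/(4\ell\beta)$ to $s_{ab}$ multiplies the rate (4) for $a\to b$ by $e^{-y}$. We choose $y$ separately for each arrow, so that this rate equals $Q_{ab}/t_0$. The choice does not depend on $L$.

A state $a<q$ with no outgoing arrow has barrier $\Gamma_0+1$, so it does not decay on the scale $t_0$. For $a=q$, Eq. (7) shows that changing $n<L$ spins costs at least $4\eta\sqrt n$. For large $L$, Eq. (9) then excludes its decay on this scale too.

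We must still show that the rectangle (10) goes on to fill the torus. Let $F$ be the set of configurations using only species $\le b$. Put $S=\max_{u,v\le b}s_{uv}$ and $\delta'=h_b-h_{b-1}$, and fix an integer $\ell'>2S/\delta'$. Two facts are needed.

* For small $\theta$, every move out of $F$ costs more than $2S$. As $\theta\to0$, its cost is at least $(4\sqrt8-4)3^b$, while $S\le3^b$.
* Within $F$, changing a spin $u\ne b$ with $n$ neighbors of species $b$ into $b$ costs at most $(4-2n)s_{ub}-\delta'$. This follows from the triangle inequality.

Choose $\varepsilon$ small enough, independently of $L$, that the rectangle (10) has

$$H-H(\mathbf b)<\delta'\lfloor L/\ell'\rfloor^2$$

for large $L$. Any $\xi\in F$ obeying this bound has fewer than $\lfloor L/\ell'\rfloor^2$ spins different from $b$. It therefore contains an $\ell'\times\ell'$ square of $b$.

If $\xi\ne\mathbf b$, enlarge this square to a maximal rectangle of $b$, whose sides may wrap around the torus. Some adjacent row or column segment is not entirely $b$. Fill it one site at a time. If it already contains a spin $b$, start next to that spin, and every flip is downhill. Otherwise the first flip costs at most $2S-\delta'$, and each later flip gains at least $\delta'$. Either way we reach a lower energy, at height at most $H(\xi)+2S$.

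Apply (i) to $W=\{\sigma\in F:H(\sigma)\ge H(\xi)\}$. With high probability the system reaches a lower configuration in $F$, in a time of order at most $e^{2\beta S}=o(t_0)$. Finitely many repetitions lead to $\mathbf b$.

Finally, reversibility gives

$$\mathbb P_{\mathbf a}\{\sigma(t)=\sigma\}\le\mu(\sigma)/\mu(\mathbf a)\quad\text{for all }t.\tag{11}$$

At any given time before a successful nucleation, the system is thus in $\mathbf a$ with high probability. Growth takes a time $o(t_0)$, and the limiting jump times have continuous distributions. Applying the strong Markov property at the at most $q-1$ arrival times proves Theorem 1. ∎

***Pathways with loops:-*** We now prove Theorem 2. By detailed balance, the probabilities $\mathbb P_{\mathbf a}\{\sigma(tt_0)=\mathbf b\}$ satisfy the cycle identity (1). If $Q$ is realizable, so do the entries of $e^{tQ}$. Dividing by $t^n$ and letting $t\to0$ gives (1) for $Q$.

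For the converse, we first reduce to positive reversible rates, as in the theory of extended detailed balance [16]. Under (1), every transition within a communicating class is two-way. Kolmogorov's criterion [17] then gives positive weights $\pi_a$ with $\pi_aQ_{ab}=\pi_bQ_{ba}$ within each class. Number the classes so that jumps between them increase the number $k(a)$, and put

$$\pi^\epsilon_a=\pi_a\epsilon^{-k(a)},\qquad Q^\epsilon_{ab}=\frac{\epsilon+\max\{\pi_a^\epsilon Q_{ab},\pi_b^\epsilon Q_{ba}\}}{\pi_a^\epsilon}\quad(a\ne b).$$

These rates are positive and reversible, and tend to $Q$ as $\epsilon\to0$. By a diagonal argument, we may assume that $Q$ itself has positive rates and is reversible with weights $\pi$.

Set $t_0=e^{\beta(2L+2)}$ and $h_a=(\ln\pi_a)/(\beta N)$, so that $\mu(\mathbf a)=\pi_a$. Define the symmetric tensions $s_{ab}=1+O(1/\beta)$ by

$$8e^{-\beta s_{ab}(2L+2)}=\frac{\pi_aQ_{ab}I_{ab}}{t_0},\qquad I_{ab}=\int_0^1\frac{dx}{\pi_a^{1-x}\pi_b^x}.\tag{12}$$

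The limiting energy is the number of *broken* bonds, those joining unlike spins. Its landscape is known from Refs. [7,8], including the barrier $2L+2$ and the constant 8. We derive the part needed for unequal weights.

The *$ab$-channel* consists of horizontal or vertical bands of $b$ in $a$, possibly with one arc of $b$ in an adjacent line, that contain $n$ spins $b$ with $2L\le n\le(L-2)L$. Its *interior* is given by strict inequalities.

Among configurations with $H\le2L+2$, give the *label* $a$ to those having a full row and a full column of $a$, or at least $L-2$ full rows of $a$, or at least $L-2$ full columns of $a$. For large $L$, three facts hold.

*Configurations with different labels differ in at least two sites.* Suppose one has $L-2$ full rows of $a$. The other, labeled $b$, has either a full column of $b$ or a full row of $b$ among those rows, and the claim follows. Columns are treated in the same way. If both configurations contain crosses, these conflict in at least two sites.

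*Unlabeled configurations with $H\le2L+2$ lie in channel interiors.* Such a configuration cannot have both a uniform row and a uniform column. Say it has no uniform column. Its columns then contain at least $2L$ broken bonds, so at most one row is nonuniform. If there is none, the columns are identical and have two broken bonds each, giving a band. If there is one, that row and every column have exactly two broken bonds. The uniform rows are not all alike, since there is no label. Only two species therefore occur, and the nonuniform row lies at an interface between them. The absence of a label gives $2L<n<(L-2)L$.

*Moves of height at most $2L+2$ from a channel interior stay in that channel.* On a perfect band, only starting an arc costs at most 2. If an arc is present, only extending or shortening it avoids raising the energy.

Now observe the process only while it is in a uniform configuration. This *trace* process is a reversible Markov chain [18], with rates $r_{ab}$ determined by

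$$\mathcal E(f):=\sum_{a<b}\pi_ar_{ab}(f_a-f_b)^2=\min_{\tilde f}\sum_{\{\sigma,\zeta\}}g(\sigma,\zeta)\,[\tilde f(\sigma)-\tilde f(\zeta)]^2.$$

The last sum runs over moves, and the minimum over functions with $\tilde f(\mathbf a)=f_a$ for all $a$.

In a channel, $8L^2$ moves join level $n$ to level $n+1$, except that there are $4L^2$ when $L$ divides $n$ or $n+1$. Each has conductance

$$e^{-\beta s_{ab}(2L+2)}\pi_a^{1-n/N}\pi_b^{n/N}\,[1+O(1/N)].$$

By (12), the series resistance of the levels is

$$\frac{t_0}{\pi_aQ_{ab}}\,[1+O(1/L)].\tag{13}$$

For an upper bound on $\mathcal E$, set $\tilde f=f_a$ on configurations labeled $a$. Along each channel, interpolate linearly in this resistance, and set $\tilde f=0$ elsewhere. By the three facts, only channel moves contribute, apart from higher moves whose total conductance is $o(1/t_0)$.

For a lower bound, keep for each pair $a,b$ only the moves between configurations made of these two species. These networks share no moves, so their contributions add. Build a unit flow from $\mathbf a$ to $\mathbf b$ by averaging over the following random path. Choose an orientation and a first line uniformly, and add further lines on a random side. Fill each line from a uniform site, extending the arc at a random end.

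By symmetry, this flow is uniform at each channel level, so it dissipates the amount (13) in the channel. At each of the other $4L$ levels, the flipped site is uniformly distributed, so each move carries flow at most $1/N$. These moves have resistance $O(t_0)$, and together dissipate $O(t_0/L)$. By Thomson's principle, the resistance of the two-species network is at most (13), with a different $O(1/L)$ term.

The two bounds agree. Letting $\beta\to\infty$ and then $L\to\infty$, we obtain

$$t_0\,\mathcal E(f)\to\sum_{a<b}\pi_aQ_{ab}(f_a-f_b)^2,$$

and polarization gives $t_0r_{ab}\to Q_{ab}$.

By (11), the probability of being in a nonuniform configuration vanishes as $\beta\to\infty$, uniformly in time. The time removed in forming the trace up to $tt_0$ is therefore $o(t_0)$. Since the trace has rates $O(1/t_0)$, the original process has the same limiting transition probabilities. Taking $\beta$ large enough for each $L$ completes the proof. ∎

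In summary, we have obtained the low-temperature rates of competing nucleation for any number of species, together with a closed form of the probabilistic Ostwald rule and a catalytic correction to it. Droplet nucleation reproduces every acyclic kinetic scheme with prescribed rates, and the cycle condition (1) is the only restriction on the schemes that the model can realize. The rate formula concerns the single-droplet regime in weak fields, so it does not replace the results of Refs. [9,11,12] at stronger fields. Wetted droplets, fixed positive temperature and the multidroplet regime are not covered.

---

[1] L. O. Hedges and S. Whitelam, J. Chem. Phys. **135**, 164902 (2011); arXiv:1103.0334.

[2] D. P. Sanders, H. Larralde and F. Leyvraz, Phys. Rev. B **75**, 132101 (2007); arXiv:0704.0472.

[3] E. J. Neves and R. H. Schonmann, Commun. Math. Phys. **137**, 209 (1991).

[4] A. Bovier and F. Manzo, J. Stat. Phys. **107**, 757 (2002).

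[5] E. N. M. Cirillo and E. Olivieri, J. Stat. Phys. **83**, 473 (1996).

[6] C. Landim and P. Lemire, J. Stat. Phys. **164**, 346 (2016).

[7] F. R. Nardi and A. Zocca, Stoch. Proc. Appl. **129**, 4556 (2019).

[8] S. Kim and I. Seo, arXiv:2212.13746.

[9] G. Bet, A. Gallo and F. R. Nardi, arXiv:2105.14335; Stoch. Proc. Appl. **172**, 104343 (2024).

[10] S. Kim and I. Seo, arXiv:2109.13583.

[11] J. Ahn, arXiv:2311.09950.

[12] G. Bet, A. Gallo and S. Kim, Electron. J. Probab. **28**, no. 112 (2023); arXiv:2208.11869.

[13] L. H. Loomis and H. Whitney, Bull. Amer. Math. Soc. **55**, 961 (1949).

[14] G. P. Leonardi, Proc. Roy. Soc. Edinburgh A **131**, 425 (2001).

[15] A. Bovier and F. den Hollander, *Metastability: A Potential-Theoretic Approach* (Springer, 2015).

[16] A. N. Gorban and G. S. Yablonsky, arXiv:1101.5280.

[17] F. P. Kelly, *Reversibility and Stochastic Networks* (Wiley, 1979).

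[18] J. Beltrán and C. Landim, J. Stat. Phys. **140**, 1065 (2010).
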